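\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\DeclareMathOperator{\osc}{osc}

\title[The number of prime MV polytopes]{The Number of Prime Mirkovi\'c--Vilonen Polytopes and of Their Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Mirkovi\'c--Vilonen (MV) polytope is a Minkowski sum of prime ones. The primes are finite in number, and they are grouped into clusters, one for each maximal cone of a fan $\MV$. Kamnitzer's problem of describing the primes and the clusters has been settled only in low rank. This paper determines how many of them there are.

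For a classical group of rank $r$ we prove that there are $r^{\Theta(r^4)}$ primes, and that the longest edge of a prime has length $r^{\Theta(r^2)}$. For $SL_n$ we prove that the number of rays and the number of maximal cones of $\MV$ are both $\exp\big((\frac5{24}+\frac{\ln2}6+o(1))n^3\big)$. Hence almost no prime lies on a ray, and almost no cluster comes from a weakly separated set.

The lower bounds rest on a construction of discrete concave tropical Pl\"ucker functions from planar networks of convex springs, and on the rigidity of their Minkowski summands.

\medskip\noindent\textbf{2020 Mathematics Subject Classification: 05E10, 52B20, 14T15, 05A16.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cycles of Mirkovi\'c and Vilonen \cite{MV} in the affine Grassmannian of a reductive group $G$ give bases of the irreducible representations of the Langlands dual group. Anderson \cite{A} showed that weight and tensor product multiplicities can be read from their moment polytopes, the \textbf{MV polytopes}. Kamnitzer \cite{K} characterized these polytopes by tropical Pl\"ucker relations. For $SL_n$, they are the polytopes whose support functions $f:2^{[n]}\to\Z$ are submodular and satisfy
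\begin{equation}\label{TP}
f(Xik)+f(Xj)=\max\{f(Xij)+f(Xk),\ f(Xjk)+f(Xi)\}
\end{equation}
for all $i<j<k$ outside $X$. As in \cite{KLZ}, real functions with these two properties are called \textbf{discrete concave tropical Pl\"ucker functions} (DCTP functions).

We consider MV polytopes up to translation. An MV polytope is \textbf{prime} if it is not a point and is not the Minkowski sum of two MV polytopes other than points. Anderson found $4$, $8$ and $12$ primes for $SL_3$, $Sp_4$ and $SL_4$. Kamnitzer \cite[Section 6]{K} proved that every group has finitely many. In his proof the MV polytopes are the lattice points of a fan $\MV$, and the primes are the minimal generators of the monoids of lattice points of its cones. The primes in a maximal cone form a \textbf{cluster}. In \cite{KLZ} the word ``prime'' is reserved for the generators of the rays of $\MV$. We call these \textbf{extremal primes}, and we treat both notions.

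Kamnitzer's problem, as formulated in \cite{KLZ}, asks for all the primes and all the maximal cones. In arbitrary rank, the progress so far concerns matroids. Sanchez \cite{S} proved that the matroid polytopes which are MV polytopes are those of lattice path matroids, and he pointed out that the enumeration of clusters is poorly understood. Koshevoy, Li and Zhang \cite{KLZ} showed that Schubert matroid polytopes are extremal primes. They also proved that a positive sum of such polytopes is MV exactly when the index sets are weakly separated, and that maximal weakly separated sets give maximal cones. This yields about $2^n$ primes, all with edges of length one, and at most $\exp(O(n^2\ln n))$ clusters. The fan $\MV$ is closely related to the positive tropical flag variety \cite{Bo,BDK}. For the positive tropical Grassmannian of $3$-planes, rays have been tabulated in small cases \cite{EL}.

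We solve the enumerative form of the problem on the logarithmic scale. The first result holds in all classical types.

\begin{thm}\label{mainA}
There are constants $c,C>0$ such that the following holds for every simple group of type $A_r$, $B_r$, $C_r$ or $D_r$ with $r$ large.
\begin{enumerate}
\item The number of prime MV polytopes is between $r^{cr^4}$ and $r^{Cr^4}$.
\item The greatest length of an edge of a prime MV polytope is between $r^{cr^2}$ and $r^{Cr^2}$.
\end{enumerate}
\end{thm}

The fan itself is much smaller, and in type A we find the exact constant in its growth. Write $\MV_n$ for the fan of $SL_n$.

\begin{thm}\label{mainB}
The number of rays, the number of maximal cones and the total number of cones of $\MV_n$ are each equal to
\[
\exp\big((\kappa+o(1))\,n^3\big),\qquad \kappa=\frac5{24}+\frac{\ln 2}{6}=0.3238\ldots
\]
\end{thm}

The constant is an entropy. Let $H(s)=-s\ln s-(1-s)\ln(1-s)$. Then
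\begin{equation}\label{kappa}
\kappa=\frac{\ln2}4+2\int_0^{1/2}sH(s)\,ds=\iint_{0<s<t<1}\ \max_{[s,t]}H\ ds\,dt .
\end{equation}
Comparing the two theorems shows how special the known primes and clusters are.

\begin{cor}\label{mainC}
For $SL_n$, as $n\to\infty$:
\begin{enumerate}
\item the proportion of primes which are extremal is $n^{-\Theta(n^4)}$;
\item the largest cluster has $n^{\Theta(n^4)}$ members, although $\MV_n$ has dimension $\binom n2$;
\item the longest edge of an extremal prime has length $n^{\Theta(n^2)}$;
\item only $\exp(O(n^2\ln n))$ cones contain a positive sum of Schubert matroid polytopes in their relative interior.
\end{enumerate}
\end{cor}

Both upper bounds are short consequences of the Berenstein--Zelevinsky parametrization. The lower bounds share two ideas. First, attaching convex springs to a DCTP function gives a new one, and this lets us prescribe the difference of the two terms on the right of \eqref{TP} for exponentially many $X$ at once. Second, DCTP functions are supermodular for the order given by heights. Every equality in this supermodularity therefore passes to all Minkowski summands, in particular to the prime ones.

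For Theorem \ref{mainA} we make the summands solve a linear system with coefficients $0,\pm1$ whose nonzero integer solutions are huge. That such systems in $m$ unknowns can force size $m^{\Omega(m)}$ is known from work on threshold gates by H\aa stad \cite{Ha}, Alon--V\~u \cite{AV} and Babai--Hansen--Podolskii--Sun \cite{BHPS}. We use a simple instance based on Hadamard matrices. For Theorem \ref{mainB} we make almost all of the $\binom n2$ parameters cross, independently of each other, almost as many walls as the upper bound allows.

Section \ref{sec2} develops the spring construction. Theorem \ref{mainA} is proved in Section \ref{sec3} and Theorem \ref{mainB} in Section \ref{sec4}; these two sections are independent. Section \ref{sec5} contains the proof of Corollary \ref{mainC} and the questions left open.

Our notation is as follows. We put $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$, and we write $Xi$ for $X\cup\{i\}$. For $y\in\Z$ we put $\binom y2=y(y-1)/2$. This function is convex and nonnegative on $\Z$, and it vanishes only at $0$ and $1$. For a function $E$ on a finite set, $\osc E=\max E-\min E$.

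\section{DCTP functions and networks of springs}\label{sec2}

\subsection{Preliminaries on MV polytopes and their fan}
For $f:2^{[n]}\to\R$ and $i<j<k$ outside $X$, put
\begin{align*}
\ell_f(X;i,j)&=f(Xi)+f(Xj)-f(X)-f(Xij),\\
\omega_f(X;i,j,k)&=f(Xjk)+f(Xi)-f(Xij)-f(Xk)=\ell_f(X;i,j)-\ell_f(X;j,k).
\end{align*}
We call the linear maps $f\mapsto\omega_f(X;i,j,k)$ the \textbf{wall functionals}. A function satisfying \eqref{TP} is a \textbf{TP function}. Equivalently,
\begin{equation}\label{TPl}
\ell_f(X;i,k)=\min\{\ell_f(X;i,j),\ \ell_f(X;j,k)\}.
\end{equation}
It is DCTP when all the $\ell_f$ are nonnegative. It is enough to require this for the $\binom n2$ numbers $\ell_f([i+1,j-1];i,j)$, which form a \textbf{Lusztig datum} of $f$ (see \cite{DKK,K}).

When speaking of polytopes and cones we work modulo the affine functions $I\mapsto a_0+\sum_{i\in I}a_i$. MV polytopes of $SL_n$ then correspond to integer DCTP functions, Minkowski sum corresponds to addition, and the nonzero $\ell_f$ are the edge lengths \cite{K}. Prescribing a weak sign for every wall functional cuts out a pointed rational polyhedral cone of DCTP functions. These cones and their faces form the fan $\MV_n$.

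\begin{defi}
A function $g$ is a \textbf{summand} of a DCTP function $f$ if $g$ and $f-g$ are both DCTP.
\end{defi}

If $g$ is a summand of $f$, then the maxima in \eqref{TP} for $g$ and for $f-g$ are attained at a common term. Hence, for every wall functional,
\begin{equation}\label{conform}
\omega_g\ \text{ lies weakly between $0$ and }\ \omega_f .
\end{equation}
In particular $g$ and $f-g$ lie in every cone containing $f$. Conversely, if $f$ is written as a sum of elements of one cone, then each of them is a summand. So every DCTP function is a sum of summands lying on rays, and every integer DCTP function is a sum of prime summands.

For a general group $G$, an MV polytope is given by integers $M_\gamma$ indexed by the chamber weights $\gamma=w\Lambda_i$, where the $\Lambda_i$ are the fundamental weights. They satisfy the tropical Pl\"ucker relations of \cite{K}, and the edge lengths
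\begin{equation}\label{edge}
-M_{w\Lambda_i}-M_{ws_i\Lambda_i}-\sum_{j\neq i}a_{ji}M_{w\Lambda_j}
\end{equation}
are nonnegative. Here $(a_{ij})$ is the Cartan matrix. We fix the translation by $M_{\Lambda_i}=0$. In type A we have $f=-M$. The following parametrization is known.

\begin{thm}[\cite{BZ1,BZ2,K}]\label{param}
Let $(i_1,\dots,i_N)$ be a reduced word for the longest element of the Weyl group, and let $x(t)=x_{i_1}(t_1)\cdots x_{i_N}(t_N)$ be the corresponding product of Chevalley generators. For $\gamma=w\Lambda_i$, the generalized minor $\Delta_{\Lambda_i,\gamma}(x(t))$ is a nonzero polynomial with positive coefficients. Let $\mathcal A_\gamma\subset\Z^N$ be its set of exponents, and put
\[
M_\gamma(\tau)=\min_{\alpha\in\mathcal A_\gamma}\langle\alpha,\tau\rangle .
\]
Then $\tau\mapsto M(\tau)$ is a bijection from $\R^N$ (resp.\ $\Z^N$) onto the set of real (resp.\ integer) solutions of the tropical Pl\"ucker relations with all $M_{\Lambda_i}=0$.
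\end{thm}

The bijectivity comes from two facts. The parameters $t$ and the chamber minors of $x(t)$ are subtraction-free rational functions of each other \cite{BZ1}. A solution is determined by its values on the chamber weights of one reduced word \cite{K}.

The degree of a minor in one variable is at most the length of a root string in a fundamental representation. So $\mathcal A_\gamma\subset\{0,1,2\}^N$ in the classical types, and $\mathcal A_\gamma\subset\{0,1\}^N$ in type A.

\subsection{Heights and supermodularity}
The \textbf{height} of $I\subseteq[n]$ at the \textbf{site} $j\in[0,n]$ is $h_j(I)=|I\cap[j]|$. The set
\[
\mathcal H_n=\{(h_0,\dots,h_n)\in\Z^{n+1}\mid h_j-h_{j-1}\in\{0,1\}\text{ for all }j\}
\]
is a distributive lattice under coordinatewise minimum and maximum. Each of its elements is uniquely $h(I)+(s,\dots,s)$. We regard $f:2^{[n]}\to\R$ as a function on $\mathcal H_n$ which does not depend on $s$.

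Recall that $f:2^{[n]}\to\R$ is $M^\natural$-concave if and only if it is submodular and the largest of the three sums in \eqref{TP} is always attained at least twice \cite{RGP,FY}.

\begin{lem}\label{super}
A function is DCTP if and only if it is $M^\natural$-concave and is supermodular on $\mathcal H_n$, that is,
\begin{equation}\label{supeq}
f(h\wedge h')+f(h\vee h')\ge f(h)+f(h').
\end{equation}
If \eqref{supeq} is an equality for a DCTP function $f$ and a pair $h,h'$, then it is an equality for every summand of $f$ and the same pair.
\end{lem}

\begin{proof}
The meet and join of $h(Xi)$ and $h(Xjk)$ represent $Xj$ and $Xik$. The meet and join of $h(Xij)$ and $h(Xk)+(1,\dots,1)$ represent $Xik$ and $Xj$. So \eqref{supeq} makes $f(Xik)+f(Xj)$ the largest of the three sums. Together with $M^\natural$-concavity this gives the DCTP property.

Conversely, a DCTP function is $M^\natural$-concave by the criterion above. It suffices to check \eqref{supeq} when $h$ and $h'$ are obtained from $h\wedge h'$ by raising single sites $u<v$. Then $v\ge u+2$. Raising a site $j$ replaces the element $j+1$ by $j$, except that raising $0$ removes $1$ and raising $n$ adds $n$. Write $\ell(i,j)=\ell_f(X;i,j)$, where $X$ is the common part of the four sets.

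If $(u,v)=(0,n)$, the inequality is $\ell(1,n)\ge0$. If only $u=0$, it is $\ell(1,v+1)\le\ell(1,v)$. If only $v=n$, it is $\ell(u,n)\le\ell(u+1,n)$. The last two follow from \eqref{TPl}. In the remaining case put $x=\ell(u,u+1)$, $y=\ell(u+1,v)$ and $z=\ell(v,v+1)$. By \eqref{TPl} the inequality reads $\min(x,y)+\min(y,z)\le\min(x,y,z)+y$, which is true.

The last assertion holds because both $g$ and $f-g$ satisfy \eqref{supeq}.
\end{proof}

\subsection{Networks of springs}
In the next statement, $\varphi_j$ may be pictured as the energy of a spring from the site $j$ of an outer boundary to the site $\beta(j)$ of an inner one. The springs do not cross, because $\beta$ is monotone.

\begin{prop}\label{spring}
Let $E$ be a DCTP function on $2^{[m]}$, where $m\ge0$, and let $0=\beta(0)\le\dots\le\beta(n)\le m$. Let $\varphi_0,\dots,\varphi_n:\Z\to\R$ be convex, with $\varphi_0$ growing quadratically. Then
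\[
f(I)=\max_{J\subseteq[m],\ s\in\Z}\Big\{E(J)-\sum_{j=0}^n\varphi_j\big(s+h_{\beta(j)}(J)-h_j(I)\big)\Big\}
\]
is a DCTP function on $2^{[n]}$.
\end{prop}

\begin{proof}
The maximum exists by the growth of $\varphi_0$. On $\mathcal H_n$ we have
\[
f(h)=\max_{h'\in\mathcal H_m}\Big\{E(h')-\sum_j\varphi_j(h'_{\beta(j)}-h_j)\Big\}.
\]
A concave function of the difference of two coordinates is supermodular. So the expression in braces is supermodular on $\mathcal H_m\times\mathcal H_n$. Taking the meet and join of two maximizers shows that $f$ is supermodular.

Next consider the directed cycle $0\to1\to\dots\to n\to0$. Let the arc leaving $j$ carry an integer flow $y_j$, with profit $-\varphi_j(y_j)$. Each $e\in J$ sends one unit into the node $j$ with $\beta(j-1)<e\le\beta(j)$, or into the node $0$ if $e>\beta(n)$. Each $j\in I$ draws one unit from the node $j$, and the node $0$ may draw any amount. The conservation laws say precisely that $y_j=s+h_{\beta(j)}(J)-h_j(I)$, with $s=y_0$.

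Thus $f$ is obtained from $E$ by transformation through a network with concave arc profits, maximization over one coordinate, and restriction to the unit cube. These operations preserve $M^\natural$-concavity \cite[Sections 6.4 and 9.6]{M}. Lemma \ref{super} completes the proof.
\end{proof}

We use springs only through the following corollary. Its ground set consists of $p+3$ elements $\ea<\eb<\ec<1<\dots<p$. For $X\subseteq[p]$ we abbreviate $\omega_f(X)=\omega_f(X;\ea,\eb,\ec)$.

\begin{cor}\label{probe}
Let $E$ be DCTP on $2^{[m]}$, let $\beta:[p]\to[0,m]$ be nondecreasing, and let $\varphi_1,\dots,\varphi_p$ be convex. For $X\subseteq[p]$ and $\sigma\in\Z$ put
\[
R_\sigma(X)=\max_{J\subseteq[m]}\Big\{E(J)-\sum_{j=1}^p\varphi_j\big(\sigma+h_{\beta(j)}(J)-h_j(X)\big)\Big\}.
\]
Then there is a DCTP function $f$ on $p+3$ elements such that, for all $X\subseteq[p]$,
\[
f(X\ea\eb)=f(X\ec)=f(X\eb\ec)=R_0(X),\qquad f(X\ea)=R_1(X).
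\]
In particular $\omega_f(X)=R_1(X)-R_0(X)$. If $E$ and the $\varphi_j$ are integer valued, so is $f$.
\end{cor}

\begin{proof}
Apply Proposition \ref{spring}. Attach the first four sites $i=0,1,2,3$ to the inner site $0$ by the springs $y\mapsto K\binom{y+h_i(\{\eb\})}2$, where $K$ is a positive integer. Attach the site just after $j\in[p]$ to $\beta(j)$ by the spring $y\mapsto\varphi_j(y+1)$.

Let $T\subseteq\{\ea,\eb,\ec\}$. Then $f(X\cup T)$ is the maximum over $s$ of $R_{s-|T|+1}(X)$ minus the energy of the first four springs. For $T=\ea\eb,\ \ec,\ \eb\ec,\ \ea$, the arguments of the four binomial coefficients are obtained by adding $s$ to
\[
(0,-1,-1,-1),\qquad(0,0,1,0),\qquad(0,0,0,-1),\qquad(0,-1,0,0).
\]
So the energy vanishes for $s=s_T=1,0,1,1$ respectively, and it is at least $K|s-s_T|$ in general. Since $R_\sigma(X)$ is bounded above by an affine function of $|\sigma|$, the maximum is attained at $s_T$ when $K$ is large. The corresponding values of $s_T-|T|+1$ are $0,0,0,1$.
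\end{proof}

\section{The number and the size of prime MV polytopes}\label{sec3}

\subsection{The upper bound}

\begin{prop}\label{upA}
A classical group of rank $r\ge2$ has at most $r^{O(r^4)}$ primes, and their edges have length at most $r^{O(r^2)}$.
\end{prop}

\begin{proof}
Let $\tau\in\Z^N$ give a prime in Theorem \ref{param}; here $N\le r^2$. For each $\gamma$ choose $\alpha_\gamma\in\mathcal A_\gamma$ attaining the minimum at $\tau$. Let $\mathcal K$ be the set of $\tau'\in\R^N$ at which every $\alpha_\gamma$ attains the minimum and all the numbers \eqref{edge} are nonnegative.

The map $M$ is linear on $\mathcal K$, and $\mathcal K$ is a cone defined by linear inequalities with integer coefficients bounded by an absolute constant $C_0$. It is pointed: if $\pm\tau'\in\mathcal K$, then all edge lengths vanish, so $M(\tau')=0$ and $\tau'=0$. By Cramer's rule and Hadamard's inequality, each ray of $\mathcal K$ is spanned by an integer vector with entries at most $(C_0\sqrt N)^N$ in absolute value.

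Write $\tau=\sum\lambda_i\rho_i$ with at most $N$ such vectors $\rho_i$ and with $\lambda_i\ge0$. If some $\lambda_i>1$, then $M(\tau)=M(\rho_i)+M(\tau-\rho_i)$ contradicts primality. Hence $\|\tau\|_\infty\le N(C_0\sqrt N)^N=r^{O(r^2)}$. Both claims follow.
\end{proof}

\subsection{Additive functions}

\begin{defi}
A function $\Omega:2^{[p]}\to\Z$ is \textbf{additive} if $\Omega(X)=\sum_{j=1}^pw_j(h_j(X))$ for some $w_j:\Z\to\Z$. It is \textbf{monotone additive} if the $w_j$ can be chosen nondecreasing. A function $\Omega'$ \textbf{conforms} to $\Omega$ if $\Omega'(X)$ lies weakly between $0$ and $\Omega(X)$ for all $X$.
\end{defi}

Ordered by heights, $2^{[p]}$ is the lattice of order ideals of a poset of boxes $(j,y)$ with $1\le y\le j\le p$. The ideal of $X$ consists of the boxes with $y\le h_j(X)$. A modular function on a lattice of order ideals is a constant plus a sum of weights of boxes. So the additive functions are exactly the integer functions that are modular for the height order.

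\begin{lem}\label{lift}
Let $\Omega$ be monotone additive on $2^{[p]}$. Then there are primes $g_1,\dots,g_t$ of $SL_{p+3}$ such that the functions $X\mapsto\omega_{g_i}(X)$ are additive, conform to $\Omega$, and have sum $\Omega$.
\end{lem}

\begin{proof}
Define integer convex functions by $\varphi_j(0)=0$ and $\varphi_j(y+1)-\varphi_j(y)=-w_j(-y)$. Apply Corollary \ref{probe} with $m=0$ and $E=0$. Then $R_\sigma(X)=-\sum_j\varphi_j(\sigma-h_j(X))$ is additive in $X$, and $\omega_f=R_1-R_0=\Omega$.

Write $f$ as a sum of prime summands $g_i$. For $T\in\{\ea\eb,\ec,\eb\ec,\ea\}$ the function $X\mapsto f(X\cup T)$ is modular for the height order. By Lemma \ref{super}, so is $X\mapsto g_i(X\cup T)$. Hence $\omega_{g_i}$ is additive. It conforms to $\Omega$ by \eqref{conform}.
\end{proof}

The next lemma stores two matrices in a monotone additive function. The length $p$ is only linear in their side lengths.

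\begin{lem}\label{encode}
Let $A$ and $B$ be nonnegative integer matrices with $k$ columns, with rows $A_0,\dots,A_{d-1}$ and $B_0,\dots,B_{d'-1}$. Put $p=4(d+d')+8k$. There are subsets $X(z,\epsilon;z',\epsilon')$ of $[p]$, indexed by $0\le z<d$, $0\le z'<d'$ and $\epsilon,\epsilon'\in\{0,\pm1\}^k$ and independent of the entries of $A,B$, and a monotone additive function $\Omega$ such that
\begin{equation}\label{read}
\Omega\big(X(z,\epsilon;z',\epsilon')\big)=\epsilon\cdot A_z+\epsilon'\cdot B_{z'} .
\end{equation}
Moreover, every additive function conforming to $\Omega$ satisfies \eqref{read} with some integer matrices $A',B'$ in place of $A,B$.
\end{lem}

\begin{proof}
Write subsets as words in $0$ and $1$, and put $\langle1\rangle=10$ and $\langle0\rangle=01$. For $0\le z<d$ and $x,\bar x\in\{0,1\}^k$ consider the word
\[
1^z0^{d-z}\ \langle x_1\rangle\langle\bar x_1\rangle\cdots\langle x_k\rangle\langle\bar x_k\rangle\ 1^{2d-2z}0^{2z}\ \big|\ 1^z0^{d-z},
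\]
in which the bar marks a site. Its length is $4d+4k$, and it always contains $2d+2k$ ones. Up to constants depending only on the site, the height is $z+x_i$ in the middle of $\langle x_i\rangle$, it is $z+\bar x_i$ in the middle of $\langle\bar x_i\rangle$, and it is $-z$ at the bar.

Let $S_i(z)=\sum_{u<z}A_{u,i}$. Give the two middle sites of column $i$ the weights $S_i(z+x_i)$ and $S_i(z+\bar x_i)$. Give the bar the weight $-\sum_i(S_i(z)+S_i(z+1))$, and give all other sites the weight $0$. Each weight is a nondecreasing function of the height at its site, and we extend it monotonically to $\Z$. The total weight is $\epsilon\cdot A_z$, where $\epsilon_i=x_i+\bar x_i-1$.

Now append the analogous word for $B$. Its heights are shifted by the constant $2d+2k$, so the same weights can be used. This defines $\Omega$. For $X(z,\epsilon;z',\epsilon')$ we take any one of the words with these parameters.

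Let $\Omega'$ be additive and conform to $\Omega$. Changing $x_i$ from $0$ to $1$ raises a single site, whose height depends only on $z$. So it changes $\Omega'$ by an integer $A'_{z,i}$ which depends only on $z$ and $i$. Likewise $\bar x_i$ has a coefficient $\bar A'_{z,i}$, and the same holds in the second word. Whenever $\epsilon=\epsilon'=0$ we have $\Omega=0$, and hence $\Omega'=0$. Comparing $(x_i,\bar x_i)=(1,0)$ with $(0,1)$ gives $\bar A'=A'$, and similarly for $B'$. Formula \eqref{read} for $\Omega'$ follows.
\end{proof}

\subsection{Hadamard matrices and proof of Theorem \ref{mainA}}

\begin{thm}\label{lowA}
Let $k\ge2$ be a power of $2$. Then $SL_{20k+3}$ has more than $k^{k^4-k^2}$ prime MV polytopes with an edge of length at least $k^{k^2-1}$.
\end{thm}

\begin{proof}
Let $U$ be a Hadamard matrix of order $k$, so that its entries are $\pm1$ and $U^TU=kI$. Let $A$ be the $k\times k$ matrix whose entries, read row by row, are
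\[
1,\ k,\ k^2,\ \dots,\ D=k^{k^2-1}.
\]
We define a nonnegative matrix $B$ with $2k$ rows. For $z<k$, regard $A_z$ as a column vector and define $B_z$ by $UA_z=\Sigma_zB_z$, where $\Sigma_z$ is a diagonal matrix of signs. The last $k$ rows of $B$ form an arbitrary matrix $F$ with entries in $[0,D]$. Apply Lemma \ref{encode}, with $p=20k$, and then Lemma \ref{lift}. We obtain primes $g_1,\dots,g_t$. Each of them determines a pair of integer matrices $(A',B')$ through \eqref{read}, and these pairs add up to $(A,B)$.

The pair $(A,B)$ satisfies the following relations for $z<k$.
\begin{enumerate}
\item $UA_z=\Sigma_zB_z$.
\item The $i$th coordinate of $U^T\Sigma_zB_z$ is the entry of $A$ that follows $A_{z,i}$, unless $A_{z,i}$ is the last entry.
\end{enumerate}
Each scalar relation here has the form $\epsilon\cdot A_z+\epsilon'\cdot B_{z'}=0$ for some pair of rows and some $\epsilon,\epsilon'\in\{0,\pm1\}^k$. By conformity, it holds for every $(A',B')$. Since $U^TU=kI$, each entry of $A'$ after the first is $k$ times the preceding one. Thus $A'=\lambda A$, where $\lambda$ is the first entry of $A'$. Conformity also gives $\lambda\in\{0,1\}$. So exactly one of the primes, say $g_1$, has $\lambda=1$.

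Let $F'$ denote the last $k$ rows of $B'$. The inequalities $F_{z,i}\ge0$ and $D-F_{z,i}\ge0$ concern values of $\Omega$. By conformity, $0\le F'_{z,i}\le\lambda D$. Hence $F'=0$ for $g_2,\dots,g_t$, and $F'=F$ for $g_1$.

So $F$ can be recovered from the prime $g_1$, and there are $(D+1)^{k^2}$ choices of $F$. Finally, some wall functional takes the value $D$ at $g_1$. It is a difference of two nonnegative numbers $\ell_{g_1}$, so $g_1$ has an edge of length at least $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The upper bounds are Proposition \ref{upA}. For the lower bounds, let $k$ be the largest power of $2$ with $n=20k+3\le r$. The Dynkin diagram of $G$ has a subdiagram of type $A_{n-1}$. Let $V$ be the span of its coroots.

Choose a reduced word for the longest element which begins with a reduced word for the longest element of $S_n$. The edge lengths along this word parametrize the MV polytopes of $G$ by $\Z_{\ge0}^N$ \cite{K}. A polytope is parallel to $V$ exactly when these lengths vanish after the initial part, since all its vertices lie between the lowest and the highest one in the dominance order. Such a polytope equals its own face of type $A_{n-1}$, which is the MV polytope of $SL_n$ with the same edge lengths.

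Thus the MV polytopes of $SL_n$ are the MV polytopes of $G$ parallel to $V$. Minkowski summands of a polytope parallel to $V$ are parallel to $V$, so primes of $SL_n$ remain prime for $G$. Theorem \ref{lowA} now gives both lower bounds, because $k>(r-3)/40$.
\end{proof}

\section{Rays and maximal cones of the MV fan}\label{sec4}

\subsection{The upper bound}

\begin{prop}\label{upB}
The fan $\MV_n$ has at most $\exp((\kappa+o(1))n^3)$ cones.
\end{prop}

\begin{proof}
Let $N=\binom n2$ and $m=\lfloor n/2\rfloor$. In Theorem \ref{param}, take a reduced word made of three groups of letters. The first group consists of the runs $(j,j-1,\dots,1)$ for $j=1,\dots,m-1$. The second consists of the runs $(n-j,\dots,n-1)$ for $j=1,\dots,n-m-1$. The third consists of $m(n-m)$ further letters.

The first two groups commute with each other. Left multiplication by $x_i(t)$ does not change the minors with row set $[k]$ unless $i=k$. So the $j$ parameters in the $j$th run of the first group occur in the flag minor $\Delta_I$ only if $|I|\le j$. Those in the $j$th run of the second group occur only if $n-|I|\le j$. Let $n_e$ be the number of sets $I$ for which $t_e$ occurs in $\Delta_I$. Since $\sum_{i\le j}\binom ni\le \exp(nH(j/n))$ for $j\le n/2$, formula \eqref{kappa} gives
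\[
\sum_{e=1}^N\ln n_e\le m(n-m)\,n\ln2+2\sum_{j\le n/2}j\,nH(j/n)=(\kappa+o(1))n^3 .
\]

The lattice polytope $P=\sum_I\operatorname{conv}\mathcal A_I$ lies in the box $0\le x_e\le n_e$. A face of dimension $d$ has a point of $\frac1{d+1}\Z^N$ in its relative interior, namely the barycenter of $d+1$ affinely independent vertices. So $P$ has at most
\[
(N+1)\prod_e\big((N+1)n_e+1\big)\le\exp((\kappa+o(1))n^3)
\]
faces.

On a relatively open cone of the inner normal fan of $P$, all the values $f(I)=-M_I(\tau)$ are linear in $\tau$. By \eqref{TP}, each wall functional then has constant weak sign on this cone, and therefore constant sign in $\{+,0,-\}$. So the number of sign vectors of wall functionals is at most the number of faces of $P$. The smallest cone of $\MV_n$ containing $f$ is determined by this sign vector and by the set of zeros of the Lusztig datum of $f$. This costs a further factor of at most $2^N$.
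\end{proof}

\subsection{Grafting tropical Pl\"ucker functions}
Consider matrices whose entries are finite real linear combinations of real powers of $t$. Call a function $E$ on the subsets of an ordered set \textbf{realizable} if there is such a square matrix in which each flag minor $\Delta_J$ has degree $E(J)$ and positive leading coefficient. A realizable function is TP, by the three-term Pl\"ucker relation. The zero function is realized by a Vandermonde matrix.

For $x,y\in[m]$ put $\Gamma(x,y)=\min(x,y)\,(m+1-\max(x,y))$. The sign computation in the next lemma is a form of Postnikov's formula for minors in terms of crossings \cite[Section 5]{P}.

\begin{lem}\label{graft}
Let $K,K'\subseteq[m]$ be disjoint, and let $E^-$ and $E^+$ be realizable functions on $2^K$ and $2^{K'}$. Let $A\ge5+\osc E^-+\osc E^+$. For $x\in K$ and $y\in K'$ put $\mu(x,y)=A\,\Gamma(x,y)+\delta(x,y)$, where $|\delta(x,y)|\le1$. For $J\subseteq K\cup K'$ define
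\[
E(J)=\max_\pi\Big\{\sum_{(x,y)\in\pi}\mu(x,y)+E^-(J_\pi\cap K)+E^+(J_\pi\cap K')\Big\}.
\]
Here $\pi$ runs over the matchings of maximum size between $K\setminus J$ and $J\setminus K$, and $J_\pi$ is obtained from $J$ by replacing each matched $y$ by its partner $x$. Then $E$ is realizable, and every optimal $\pi$ is non-crossing.
\end{lem}

\begin{proof}
For $x_1<x_2<x_3<x_4$, the sum $\Gamma(x_1,x_3)+\Gamma(x_2,x_4)$ is smaller than the sums for the two other pairings, by $(x_2-x_1)(x_4-x_3)$ and by $(x_3-x_2)(m+1+x_1-x_4)$. So exchanging the partners of two crossing pairs gains at least $A-4>0$. Suppose next that an unmatched $z\in J\triangle K$ lies strictly between the two members of a pair. If $z\in K$, substitute $z$ for the member in $K$; otherwise substitute it for the member in $K'$. This increases $\Gamma$ by at least $1$, so it gains at least $A-2-\osc E^--\osc E^+>0$. Thus an optimal matching has neither defect.

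Let $Z^-$ and $Z^+$ realize $E^-$ and $E^+$. Form a matrix $Z^0$ whose first rows are those of $Z^-$, placed in the columns $K$. Its last rows are those of $Z^+$, placed in the columns $K'$, with column $y$ multiplied by $(-1)^{|\{x\in K:\,x>y\}|}$. All other entries are zero. Then
\[
\Delta_J(Z^0)=\Delta_{J\cap K}(Z^-)\,\Delta_{J\cap K'}(Z^+)\quad\text{if } J\subseteq K\text{ or }J\supseteq K,
\]
and $\Delta_J(Z^0)=0$ otherwise.

Let $O(x,y)$ be the set of integers strictly between $x$ and $y$. For all $x\in K$ and $y\in K'$, add $(-1)^{|K\cap O(x,y)|}t^{\mu(x,y)}$ times column $x$ to column $y$. Call the result $Z$. By multilinearity, $\Delta_J(Z)$ is a sum of terms $\pm t^{\sum_\pi\mu}\Delta_{J_\pi}(Z^0)$, one for each matching $\pi$ of maximum size.

To find the sign, pass from $J$ to $J_\pi$ one pair at a time. If $J'$ is the current set, the pair $(x,y)$ contributes
\[
(-1)^{|J'\cap O(x,y)|+|K\cap O(x,y)|}=(-1)^{|(J'\triangle K)\cap O(x,y)|}.
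\]
For an optimal $\pi$ the set $(J'\triangle K)\cap O(x,y)$ is a union of pairs of $\pi$, so the sign is $+$. Hence all terms of top degree are positive, and $Z$ realizes $E$.
\end{proof}

\subsection{A family with many free parameters}\label{family}
Fix a large even integer $q$, and let $m=Bq$ with $B$ large. For $b\in[B]$ and $\lambda\in[q]$, we say that the element $(b-1)q+\lambda$ of $[m]$ has \textbf{block} $b$ and \textbf{class} $\lambda$. Let $C_\lambda$ be the set of elements of class $\lambda$, and define $C_{\le\nu}$ and $C_{>\nu}$ accordingly. For $v\in[0,q]^B$, let $J(v)$ consist of the first $v_b$ elements of each block $b$.

Let $E_0=0$ on the subsets of $C_1$, and $E_q=0$ on the subsets of $C_q$. Working inward from both ends, define $E_\nu$ for $0<\nu<q$ by Lemma \ref{graft} with the following data.
\[
\begin{array}{c|cccc}
\text{stage}&K&K'&E^-&E^+\\\hline
\nu<q/2&C_{\le\nu}&C_{\nu+1}&E_{\nu-1}&0\\
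\nu>q/2&C_\nu&C_{>\nu}&0&E_{\nu+1}\\
\nu=q/2&C_{\le\nu}&C_{>\nu}&E_{\nu-1}&E_{\nu+1}
\end{array}
\]
Put $E=E_{q/2}$. It is a TP function on $2^{[m]}$. A pair $(x,y)$ with classes $\lambda<\lambda'$ occurs in exactly one stage, namely the element $\nu$ of $[\lambda,\lambda'-1]$ nearest to $q/2$. So $E$ depends on one parameter $\delta(x,y)$ for each such pair.

We take the constants $A$ to be integers of size $m^{O(q)}$ which work for all $\delta$ with $|\delta|\le1$. Then $|E|\le m^{O(q)}$, and $E$ is integer valued when $\delta=0$.

By induction, each $E_\nu$ vanishes on the empty set and on its whole ground set. Hence $E_\nu(J)=E^-(J)$ for $J\subseteq K$, and $E_\nu(J)=E^+(J\setminus K)$ for $J\supseteq K$. It follows that if $|J|=\nu B$ and $J\triangle C_{\le\nu}$ lies in the ground set of stage $\nu$, then
\begin{equation}\label{Ematch}
E(J)=\max_\pi\sum_{(x,y)\in\pi}\mu(x,y),
\end{equation}
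where $\pi$ runs over the non-crossing perfect matchings between $C_{\le\nu}\setminus J$ and $J\setminus C_{\le\nu}$.

In stage $\nu$, define the \textbf{depth} of an element of class $\lambda$ to be $\nu-\lambda+1$ if $\lambda\le\nu$, and $\lambda-\nu$ otherwise. The \textbf{leading element} of a pair $(x,y)$ of stage $\nu$ is $y$ if $\nu\ge q/2$, and $x$ otherwise. Call the pair \textbf{admissible} if its classes lie in $[9,q-8]$, its leading element has depth at least $3$, and its two blocks lie in $[q^2+2,B-q^2-1]$ and are more than $2q^2+1$ apart. We set $\delta=0$ on all other pairs.

\begin{lem}\label{address}
To each admissible pair $e$, of stage $\nu$, one can attach a vector $v\in[8,q-8]^B$ and an index $b^*\in[B-1]$ with the following properties.
\begin{enumerate}
\item We have $\sum v_b=\nu B$ and $|v_{b+1}-v_b|\le2$. Moreover $v_b=\nu$ for all but $O(q^2)$ blocks.
\item Let $v'$ be obtained from $v$ by moving one unit from coordinate $b^*$ to coordinate $b^*+1$, and put $t_e(\delta)=E(J(v'))-E(J(v))$. There is $\varepsilon>0$ such that, for any real numbers $\theta_e$ with $|\theta_e|<\varepsilon$, some $\delta$ with $|\delta|\le1$ satisfies $t_e(\delta)=t_e(0)+\theta_e$ for all admissible $e$.
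\end{enumerate}
\end{lem}

\begin{proof}
Let $e=(x,y)$, and let $z\in\{x,y\}$ have block $b$ and depth $d$. We define a set $D(z)$, contained in $C_{\le\nu}$ if $z=x$ and in $C_{>\nu}$ if $z=y$. In block $b$ it contains the elements of depth at most $d$. In block $b+i$ it contains those of depth at most $\max(1,d-1-|i|)$, where $i\neq0$ runs over an interval around $0$.

Block $b$ and the blocks where this bound exceeds $1$ contribute fewer than $q^2$ elements. Each further block contributes one. So we can choose the interval, with $|i|\le q^2$, so that $D(z)$ has exactly $q^2$ elements on each side of $z$. Define $v$ by
\[
J(v)=\big(C_{\le\nu}\setminus D(x)\big)\cup D(y).
\]
Then $v\in[8,q-8]^B$ and (1) holds.

Let the leading element have block $b$ and depth $d\ge3$. Put $b^*=b$ if it is $y$, and $b^*=b-1$ if it is $x$. In both cases, passing from $v$ to $v'$ removes the leading element from its set $D(\cdot)$ and inserts an element of depth $d-1$ from a neighboring block. If $\nu\neq q/2$, then the non-leading element has depth $1$. So \eqref{Ematch} applies to $J(v)$ and to $J(v')$.

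For each of these two sets, the two sides of the matching lie in disjoint intervals. The only non-crossing perfect matching is therefore the nested one. For $J(v)$ it joins the two medians, which are $x$ and $y$. Every other pair in either matching has a leading element of depth less than $d$. Hence
\[
t_e(\delta)=t_e(0)-\delta(x,y)+\left(\begin{array}{c}\text{a linear combination of parameters of stage $\nu$}\\ \text{whose leading elements have smaller depth}\end{array}\right).
\]
The affine map $\delta\mapsto(t_e(\delta))_e$ is thus triangular and invertible, which proves (2).
\end{proof}

\subsection{Reading the parameters on walls}
We now surround $E$ with springs, so that each $\theta_e$ is compared with a very large number of thresholds. Let $p=n-3$. We will use an integer $M=n^{C(q)}$, specified below. Put
\[
L=\lceil4\log_2M\rceil+3,\qquad B=\lfloor(p-2L)/q\rfloor-2 .
\]
For fixed $q$ we have $B=(1+o(1))n/q$. Divide $[p]$, from left to right, into $L$ \textbf{switches} of two elements each, $B$ blocks of $q$ elements each, and a \textbf{tail} of at least $2q$ elements.

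For $X\subseteq[p]$, $J\subseteq[m]$ and $\sigma\in\Z$, put
\begin{gather*}
\xi_i=h_{2i-1}(X)-i+1,\qquad \eta_j=h_{2L+j}(X)-L,\\
y_b=\sigma+h_{bq}(J)-\eta_{bq},\qquad y_\infty=\sigma+|J|-|X|+L .
\end{gather*}
If $X$ has one element in each switch, then $\xi_i\in\{0,1\}$ records whether it is the first one. Let $\psi(x)=\sum_{0\le i<x}(4\lfloor i/B\rfloor+2)$, a convex function. Let $A_0=n^{O(q)}$ be an integer which is at least $\osc E$ for all $\delta$. Define
\begin{align*}
\Phi_3&=-\psi(|J|)-y_\infty^2,\qquad
\Phi_2=-\sum_{x\in J}\operatorname{class}(x)-\sum_{b=1}^{B-1}\binom{y_b}2,\qquad
\Phi_1=\sum_{b=1}^{B-1}y_b,\\
\Phi_0&=E(J)-A_0|J|^2-\sum_{j\in[m],\ q\nmid j}\varepsilon_j\big(\sigma+h_{q\lfloor j/q\rfloor}(J)-\eta_j\big)^2 .
\end{align*}
The $\varepsilon_j\in(0,1)$ are small real numbers, linearly independent over $\mathbb Q$. For $\sigma\in\{0,1\}$, each $|\Phi_i|$ is at most $n^{O(q)}$, whatever $B,L\le n$ are. We choose $C(q)$ so that $|\Phi_i|\le M/10$. Finally, put
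\begin{equation}\label{Rdef}
R_\sigma(X)=\max_J\big\{M^3\Phi_3+M^2\Phi_2+M\Phi_1+\Phi_0\big\}-M^4(\sigma-h_2(X))-\sum_{i=1}^L\gamma_i\max(0,\xi_i-\sigma),
\end{equation}
where $\gamma_i=2^{i-2}$ for $i\ge2$, and $\gamma_1>0$ will be chosen last.

This has the form required in Corollary \ref{probe}. The part depending only on $J$ is $E(J)-A_0|J|^2$, plus an affine function and a concave function of $|J|$. It is TP, and it is submodular by the choice of $A_0$. The other terms are convex springs, with $\beta(j)=0$ for $j\le2L$, $\beta(2L+j)=q\lfloor j/q\rfloor$ for $j\in[m]$, and $\beta=m$ on the tail. Let $f$ be the resulting DCTP function on $n$ elements.

Let $e$ be admissible, with $\nu,v,v',b^*$ as in Lemma \ref{address}. Put $V_b=v_1+\dots+v_b$ and
\[
Y_0=Y_B=0,\qquad Y_{b^*}=v_{b^*+1}-v_{b^*}+2,\qquad Y_b=v_{b+1}-v_b\quad\text{for the other }b\in[B-1].
\]
Call $X$ \textbf{adapted} to $e$ if it has one element in each switch, $v_b-Y_b+Y_{b-1}$ elements in block $b$, and $2\nu$ elements in the tail. These block counts lie in $[0,q]$, so adapted sets exist. For such a set, $\eta_{bq}=V_b-Y_b$ and $|X|-L=\nu B+2\nu$.

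\begin{lem}\label{optimum}
If $X$ is adapted to $e$, then the maximum in \eqref{Rdef} is attained at $J(v)$ for $\sigma=0$, and at $J(v')$ for $\sigma=1$.
\end{lem}

\begin{proof}
The functions $\Phi_3,\Phi_2,\Phi_1$ are integer valued, and all $|\Phi_i|\le M/10$. So we may maximize them one after another.

The function $-\Phi_3$ is convex in $|J|$. At $|J|=\nu B$ we have $y_\infty=\sigma-2\nu$. Increasing $|J|$ by one raises $-\Phi_3$ by $3+2\sigma$, and decreasing it by one raises $-\Phi_3$ by $3-2\sigma$. Hence $|J|=\nu B$.

Let $\tilde v_b$ be the number of elements of $J$ in block $b$. For fixed $\tilde v$, the set $J(\tilde v)$ is the unique maximizer of $\Phi_2$. Put $u_b=\sigma+h_{bq}(J)-V_b$. Then
\[
u_0=u_B=\sigma,\qquad \tilde v_b=v_b+u_b-u_{b-1},\qquad y_b=Y_b+u_b .
\]
Up to a constant, $-\Phi_2=\frac12\sum\tilde v_b^2+\sum\binom{y_b}2$. Use $\binom{Y+u}2=\binom Y2+Yu+\binom u2$ and sum by parts. By the choice of $Y$, we find that $-\Phi_2$ is, up to a constant,
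\[
Q(u)=\frac12\sum_{b=1}^B(u_b-u_{b-1})^2+\sum_{b=1}^{B-1}\binom{u_b}2+2u_{b^*}.
\]
Since $u$ is an integer vector,
\[
Q(u)\ \ge\ |u_{b^*}-\sigma|+\binom{u_{b^*}}2+2u_{b^*}\ \ge\ \sigma .
\]
Equality on the left requires $u$ to be monotone on $[0,b^*]$ and on $[b^*,B]$. Equality on the right requires $u_{b^*}\in\{0,-1\}$.

Let $u^*$ be equal to $0$ at $b^*$ and to $\sigma$ elsewhere. Then $Q(u^*)=\sigma$, and every minimizer of $Q$ is coordinatewise at most $u^*$. So $\Phi_1$ selects $u^*$. This gives $\tilde v=v$ for $\sigma=0$ and $\tilde v=v'$ for $\sigma=1$.
\end{proof}

Thus, when $\sigma$ increases, the arguments of the springs at all inner sites except $b^*q$ increase with it. This is why one wall can detect both the parameter $\theta_e$ and almost all of $X$.

\begin{prop}\label{walls}
For each admissible $e$ of stage $\nu$ there are a family $\mathcal X_e$ of subsets $X\subseteq[p]$ with $X\cap[2]=\{2\}$ and an injective function $W_e:\mathcal X_e\to(-\varepsilon,\varepsilon)$, both independent of $\theta$ and $\gamma_1$, such that
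\[
|\mathcal X_e|\ge\binom q\nu^{B-O(q^2)},\qquad \omega_f(X)=\theta_e+W_e(X),\qquad \omega_f(X^+)=\omega_f(X)+\gamma_1 .
\]
Here $X^+$ is obtained from $X$ by replacing $2$ with $1$, and the $\varepsilon_j$ are taken small enough.
\end{prop}

\begin{proof}
Let $X$ be adapted to $e$. By Lemma \ref{optimum},
\[
\omega_f(X)=R_1(X)-R_0(X)=z_e+\theta_e+W_e(X)-M^4+\sum_{i=1}^L\gamma_i\xi_i .
\]
Here $z_e$ collects $t_e(0)$ and the contributions of $\Phi_1,\Phi_2,\Phi_3$. It is an integer which depends only on $e$, and $|z_e|<M^4$. The remaining term is
\[
W_e(X)=-\sum_{q\nmid j,\ \lfloor j/q\rfloor\ne b^*}\varepsilon_j\big(2V_{\lfloor j/q\rfloor}-2\eta_j+1\big).
\]
Since $2^{L-1}>2M^4$, we can choose $\xi_2,\dots,\xi_L$ with $\sum_{i\ge2}\gamma_i\xi_i=M^4-z_e$. Take $\xi_1=0$. Fix the part of $X$ in the tail, in block $b^*+1$, and in the $O(q^2)$ blocks whose prescribed count is not $\nu$. Let the parts in all other blocks vary freely. This defines $\mathcal X_e$.

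The function $W_e$ is injective on $\mathcal X_e$ because the $\varepsilon_j$ are independent over $\mathbb Q$. Its absolute value is less than $\varepsilon$ when they are small. Passing from $X$ to $X^+$ changes only $\xi_1$, from $0$ to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}
By Proposition \ref{upB}, it remains to bound the numbers of maximal cones and of rays from below.

For each admissible $e$, the numbers $-W_e(X)$ with $X\in\mathcal X_e$ cut $(-\varepsilon,\varepsilon)$ into $|\mathcal X_e|+1$ intervals. Let $\theta_e$ be the midpoint of one of them. By Lemma \ref{address}, these choices can be made independently. Choose $\gamma_1>0$ smaller than all the numbers $|\theta_e+W_e(X)|$ which arise. We obtain more than $\prod_e|\mathcal X_e|$ DCTP functions $f$. Their sign vectors
\[
\big(\operatorname{sign}\omega_f(X)\big)_{X\in\bigcup_e\mathcal X_e}
\]
are pairwise distinct and contain no zero. Moreover $\omega_f(X^+)$ has the same sign as $\omega_f(X)$. No two of these functions lie in a common cone, so $\MV_n$ has at least $\prod_e|\mathcal X_e|$ maximal cones.

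We turn to rays. Let $f$ be one of these functions, and let $T\in\{\ea\eb,\ec,\eb\ec,\ea\}$. Replacing $2$ with $1$ affects only the term of \eqref{Rdef} containing $\gamma_1$. So for every $X\subseteq[p]$ with $X\cap[2]=\{2\}$,
\[
f(X^+\cup T)+f(\{2\}\cup T)=f(X\cup T)+f(\{1\}\cup T).
\]
In the height order, $X^+$ and $\{2\}$ are the join and the meet of $X$ and $\{1\}$. By Lemma \ref{super}, the same identity holds for every summand $g$ of $f$. Hence
\[
\omega_g(X^+)-\omega_g(X)=\omega_g(\{1\})-\omega_g(\{2\})=:\chi(g)
\]
does not depend on $X$.

Write $f$ as a sum of summands lying on rays. Since $\chi(f)=\gamma_1>0$, one of them, say $g$, has $\chi(g)>0$. Let $X\in\mathcal X_e$. The numbers $\omega_g(X)$ and $\omega_g(X^+)$ are distinct. By \eqref{conform}, each is zero or has the sign of $\omega_f(X)$. So their sum is nonzero and has the sign of $\omega_f(X)$. The ray of $g$ therefore determines the sign vector of $f$, and $\MV_n$ has at least $\prod_e|\mathcal X_e|$ rays.

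It remains to estimate this product. All but $O(q)$ of the pairs of classes $\lambda<\lambda'$ satisfy the conditions on classes and depth in the definition of admissibility. Each of these gives $B^2-O(q^2B)$ admissible pairs. Their stage $\nu$ is the element of $[\lambda,\lambda'-1]$ nearest to $q/2$, so
\[
\ln\binom q\nu=q\max_{\lambda/q\le s\le\lambda'/q}H(s)-O(\ln q).
\]
Let $n\to\infty$ with $q$ fixed. Since $B=(1+o(1))n/q$, Proposition \ref{walls} gives
\[
\liminf_{n\to\infty}\frac1{n^3}\sum_e\ln|\mathcal X_e|\ \ge\ \frac1{q^2}\sum_{1\le\lambda<\lambda'\le q}\ \max_{\lambda/q\le s\le\lambda'/q}H(s)-O\Big(\frac{\ln q}q\Big).
\]
As $q\to\infty$, the right side tends to $\kappa$ by \eqref{kappa}. \qed

\section{Consequences and further questions}\label{sec5}

\subsection{Clusters, extremal primes and weakly separated sets}

\begin{proof}[Proof of Corollary \ref{mainC}]
Each ray contains exactly one prime, and each prime lies in some maximal cone. So (1) and (2) follow by comparing Theorems \ref{mainA} and \ref{mainB}.

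As in the proof of Proposition \ref{upA}, a prime is a combination of at most $\binom n2$ extremal primes with coefficients between $0$ and $1$. Edge lengths are linear, so (3) follows from Theorem \ref{mainA}(2).

For (4), suppose that a positive combination of the Schubert matroid polytopes indexed by $\mathcal C\subseteq2^{[n]}$ lies in the relative interior of a cone. Then $\mathcal C$ is weakly separated \cite{KLZ}, and so $|\mathcal C|\le\binom{n+1}2+1$ by \cite{LZ}. The sum with all coefficients equal to $1$ lies in the relative interior of the same cone. Its Lusztig datum consists of $\binom n2$ integers in $[0,|\mathcal C|]$, because matroid polytopes have edges of length one. This datum determines the polytope, and hence the cone.
\end{proof}

By \cite{KLZ}, $\MV_n$ is the secondary fan of the generalized positroid subdivisions of the cube $[0,1]^n$. Theorem \ref{mainB} therefore also counts the regular subdivisions of this kind, as well as the finest and the coarsest nontrivial ones among them.

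\subsection{Open problems}
Our theorems count the primes and the clusters, but they do not list them. They show that any complete list must include $n^{\Theta(n^4)}$ primes which lie on no ray, so the coarsest subdivisions alone cannot provide it. We have not determined the constants in Theorem \ref{mainA}, and our proof of Theorem \ref{mainB} is specific to type A.

\begin{prob}
Let $p_n$ be the number of prime MV polytopes of $SL_n$. Does $\ln p_n/(n^4\ln n)$ converge, and to what limit?
\end{prob}

\begin{prob}
Find the analogue of $\kappa$ in types $B$, $C$ and $D$.
\end{prob}

\end{document}
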